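\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\T}{\mathcal T}
\newcommand{\TD}{\mathcal T_{\Delta}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{Weak topology on CAT(0) spaces via midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Lytchak and Petrunin on topologies inducing weak convergence in $\CAT(0)$ spaces. Their main technical step is reduced to a diagonal choice and one closest-point projection.
\end{abstract}

\maketitle

\section{Introduction}

Weak convergence in Hilbert spaces has a useful counterpart in $\CAT(0)$ spaces, which goes back to Teck-Cheong Lim \cite{Lim} and J\"urgen Jost \cite{Jost}; see \cite{Bac23} for a survey. William Kirk and Bancha Panyanak asked whether this convergence comes from a topology \cite{KP}. Alexander Lytchak and Anton Petrunin gave the answer in \cite{LP}. The purpose of this note is to simplify their proof.

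\begin{defn}\label{def}
Let $X$ be a $\CAT(0)$ space and $x\in X$. A net $(x_\alpha)$ in $X$ \emph{converges weakly} to $x$, written $x_\alpha\wto x$, if it is bounded and, for each $y\in X$, its closest-point projections to the geodesic $[xy]$ converge to $x$.
\end{defn}

Note that boundedness is a part of the definition. The answer consists of the following three statements, all due to Lytchak and Petrunin and numbered as in \cite{LP}. The first one settles the case of sequences.

\begin{thm}\label{thm:seq}
Every $\CAT(0)$ space $X$ carries exactly one sequential topology $\TD$ such that, for sequences, $\TD$-convergence to a point is equivalent to weak convergence to this point.
\end{thm}

This topology need not separate points by open sets.

\begin{prop}\label{prop:ex}
The topology $\TD$ fails to be Hausdorff on some bounded, separable $\CAT(0)$ simplicial complex of dimension two.
\end{prop}

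The main theorem shows that this is the only obstruction in the case of nets.

\begin{thm}\label{thm:net}
Let $\T$ be a topology on a $\CAT(0)$ space $X$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every bounded net $(x_\alpha)$ and every $x\in X$, we have $x_\alpha\wto x$ exactly when $(x_\alpha)$ converges to $x$ in $\T$.
\item[(ii)] On each closed ball, $\T$ and $\TD$ induce the same topology, and this topology is Hausdorff.
\end{enumerate}
\end{thm}

The difficulty lies in a statement of Eberlein--\v Smulian type: from a weakly convergent net one can select a sequence with the same weak limit (Proposition~\ref{prop:key}). In \cite[Proposition 5.1]{LP}, each new term of the sequence is tested against the circumcenters of all subsets of the preceding terms. Convergence is then proved by contradiction, using weak sequential compactness and a quantitative estimate for the growth of circumradii.

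We keep the inductive choice, but test against \emph{iterated midpoints}. These are dense in a closed convex set containing the sequence, and the projection to this set takes care of all other points of $X$. So the selected sequence converges by construction. No circumcenters, subsequences or estimates are needed, and weak sequential compactness is not used anywhere in this note.

The model for this argument is classical. In a Hilbert space one diagonalizes over a separable subspace and then projects to it orthogonally. An inductive choice of finite test sets is the basis of Robert Whitley's proof of the Eberlein--\v Smulian theorem \cite{Whi}. In $\CAT(0)$ spaces, diagonal arguments were used by Jost to prove weak sequential compactness \cite[Theorem 2.1]{Jost} and by Arian B\"erd\"ellima for separable spaces with additional properties \cite{Ber}. Philip Miller, B\"erd\"ellima and Max Wardetzky reprove parts of \cite{LP} for a topology defined by nets, but quote \cite[Lemma 5.2]{LP} to identify it with $\TD$ on bounded spaces \cite{MBW}. We know of no earlier proof of Proposition~\ref{prop:key} other than the one in \cite{LP}.

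Section~\ref{sec:prel} collects the known facts on weak convergence that we need, with proofs. Sections~\ref{sec:seq} and~\ref{sec:ex} treat Theorem~\ref{thm:seq} and Proposition~\ref{prop:ex}. Section~\ref{sec:net} contains the midpoint argument and the proof of Theorem~\ref{thm:net}; it does not depend on Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

\subsection{CAT(0) geometry}
Throughout, $X$ is a complete $\CAT(0)$ space with metric $d$. We use the following textbook facts, see \cite[II.1, II.2]{BH} and \cite[Theorem 2.1.12]{Bac14}.

Balls in $X$ are convex. The midpoint $m$ of $[yz]$ depends continuously on $y$ and $z$, and every $w\in X$ satisfies
\begin{equation}\label{eq:mid}
d^2(w,m)\le \tfrac12 d^2(w,y)+\tfrac12 d^2(w,z)-\tfrac14 d^2(y,z).
\end{equation}
If $C\subset X$ is non-empty, closed and convex, then each $y\in X$ has a unique closest point $P_Cy\in C$, and
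\begin{equation}\label{eq:proj}
d^2(c,P_Cy)+d^2(P_Cy,y)\le d^2(c,y)\qquad\text{for all } c\in C.
\end{equation}
In particular, $P_Cy$ is at least as close as $y$ to every point of $C$.

\subsection{Topology}
A topology is \emph{sequential} if each set containing the limits of all its convergent sequences is closed. Such a topology is determined by its convergent sequences and their limits. In any topology, a set is closed exactly when it contains the limits of all its convergent nets, and the Hausdorff property is equivalent to the uniqueness of limits of nets \cite{Eng}. Unless another topology is named, topological terms refer to the metric.

\subsection{Weak convergence}
Clearly, weak convergence passes to subnets, and a constant net converges weakly to its value. Weak limits are unique: if $x_\alpha\wto x$ and $x_\alpha\wto y$, then the projections to $[xy]$ converge both to $x$ and to $y$.

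We will work with Lim's form of the definition. The equivalence is known; see \cite{EF} for sequences and \cite[Lemma 2.4]{Koh} for nets, with essentially the proof given here.

\begin{lem}\label{lem:lim}
A bounded net $(x_\alpha)$ converges weakly to $x$ if and only if every $y\in X$ satisfies
\begin{equation}\label{eq:star}
\limsup_\alpha\,\bigl(d(x_\alpha,x)-d(x_\alpha,y)\bigr)\le 0. \tag{$*$}
\end{equation}
\end{lem}

\begin{proof}
Fix $y$ and let $p_\alpha$ be the projection of $x_\alpha$ to $[xy]$. If $p_\alpha\to x$, then \eqref{eq:star} follows from
$$d(x_\alpha,x)\le d(x_\alpha,p_\alpha)+d(p_\alpha,x)\le d(x_\alpha,y)+d(p_\alpha,x).$$
Conversely, let \eqref{eq:star} hold for all points, and let a subnet of $(p_\alpha)$ converge to $p$. Along this subnet, \eqref{eq:proj}, boundedness and \eqref{eq:star} for $p$ give
$$d^2(x,p_\alpha)\le d^2(x_\alpha,x)-d^2(x_\alpha,p_\alpha)=d^2(x_\alpha,x)-d^2(x_\alpha,p)+o(1)\le o(1).$$
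So $p=x$. Since $[xy]$ is compact, $p_\alpha\to x$.
\end{proof}

The next two facts are standard as well; compare \cite{KP,Koh}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] A closed convex set $C$ contains the limit of each weakly convergent net in $C$.
\item[(b)] Each bounded net has a weakly convergent subnet.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x_\alpha\in C$ and $x_\alpha\wto x$. Since $d(x_\alpha,P_Cx)\le d(x_\alpha,x)$, Lemma~\ref{lem:lim} gives $x_\alpha\wto P_Cx$. Hence $x=P_Cx\in C$.

(b) By Tychonoff's theorem, along some subnet the functions $d^2(x_\alpha,\cdot)$ converge pointwise to a function $f\ge0$. The function $\sqrt f$ is $1$-Lipschitz, and \eqref{eq:mid} yields
$$\tfrac14 d^2(y,z)\le \tfrac12 f(y)+\tfrac12 f(z)-\inf f.$$
Thus a minimizing sequence of $f$ is Cauchy, and $f$ attains its minimum at some point $x$. This is \eqref{eq:star} for the subnet.
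\end{proof}

\section{Sequences}\label{sec:seq}

The topology is defined as in \cite{LP}. The verification is the general argument of Jan Kisy\'nski \cite{Kis}, which requires no compactness.

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Call a set $A\subset X$ \emph{$\TD$-closed} if it contains the limit of each weakly convergent sequence in $A$. These sets are stable under intersections and, by passing to subsequences, under finite unions. So they define a topology $\TD$.

If $x_n\wto x$, then a $\TD$-closed set containing infinitely many terms of the sequence contains $x$. Hence $x_n\to x$ in $\TD$.

Now suppose that $x_n\wto x$ fails. By Lemma~\ref{lem:lim}, there is a subsequence $(z_n)$ such that either $d(z_n,x)>n$ for all $n$, or $d(z_n,x)>d(z_n,y)+\varepsilon$ for all $n$ and some fixed $y$ and $\varepsilon>0$. In both cases $z_n\ne x$ for all $n$, and no subsequence of $(z_n)$ converges weakly to $x$.

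If $(z_n)$ has a weakly convergent subsequence, pass to it and let $A$ consist of its terms and its limit. Otherwise let $A$ consist of the terms of $(z_n)$. Then $x\notin A$. Any sequence in $A$ has a constant subsequence or shares a subsequence with $(z_n)$. So $A$ is $\TD$-closed, by the uniqueness of weak limits. Therefore $(x_n)$ does not converge to $x$ in $\TD$.

Thus the two kinds of convergence agree for sequences. The definition of $\TD$ now says that it is sequential, and uniqueness follows.
\end{proof}

\section{Example}\label{sec:ex}

We use the space from \cite[Section 4]{LP}, up to scaling. By Lemma~\ref{lem:lim}, all weak limits we need come from a single computation.

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $Y$ be the tree with vertices $p$, $b_i$, $e_{ij}$ and edges $[pb_i]$, $[b_ie_{ij}]$ of length $\frac\pi4$, where $i,j\in\mathbb N$. Its diameter is $\pi$. The Euclidean cone $K$ over $Y$, with the metric
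$$d^2(su,tw)=s^2+t^2-2st\cos d_Y(u,w),$$
is a complete $\CAT(0)$ space \cite[I.5.9, II.3.14]{BH}. Denote its tip by $o$ and identify $u\in Y$ with $1u\in K$.

Let $X\subset K$ be the union of the flat triangles $ouw$ over all edges $[uw]$ of $Y$. It is closed, being given by $t\le\rho(w)$ for a continuous function $\rho$ on $Y$. Any two of its points lie in the cone over a geodesic between two vertices of $Y$. This cone is a flat sector of angle at most $\pi$, and $X$ meets it in a convex sector of a regular octagon. So $X$ is convex. Thus $X$ is a bounded, separable $\CAT(0)$ simplicial complex of dimension two.

Let $v$ be a vertex of $Y$ and $0<s\le1$. Let $u_n$ be vertices at distance $\theta\le\frac\pi2$ from $v$, lying in pairwise distinct components of $Y\setminus\{v\}$. For a fixed point $tw\in X$, we have $d_Y(u_n,w)\ge\theta$ for all but at most one $n$, and then
$$d^2(su_n,tw)\ge s^2+t^2-2st\cos\theta\ge s^2\sin^2\theta=d^2\bigl(su_n,(s\cos\theta)v\bigr).$$
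By Lemma~\ref{lem:lim}, $su_n\wto(s\cos\theta)v$. In particular, $e_{ij}\wto\frac1{\sqrt2}b_i$ as $j\to\infty$, while
$$\tfrac1{\sqrt2}b_i\wto\tfrac12p\qquad\text{and}\qquad e_{i\,j(i)}\wto o\qquad\text{as } i\to\infty,$$
for any choice of the indices $j(i)$.

Let $U$ be a $\TD$-open set containing $\frac12p$. For each large $i$, it contains $\frac1{\sqrt2}b_i$, and hence some $e_{i\,j(i)}$. These points converge to $o$, so $U$ meets every $\TD$-neighborhood of $o$.
\end{proof}

\section{Nets}\label{sec:net}

Here is the key step.

\begin{prop}\label{prop:key}
If $x_\alpha\wto x$, then there are terms $z_1,z_2,\dots$ of the net such that $z_n\wto x$.
\end{prop}

\begin{proof}
Put $F_1=\{x\}$. Given a finite set $F_n$, use Lemma~\ref{lem:lim} to choose a term $z_n$ of the net with
$$d(z_n,x)\le d(z_n,y)+\tfrac1n\qquad\text{for all } y\in F_n.$$
Let $F_{n+1}$ consist of the points of $F_n\cup\{z_n\}$ and the midpoints of all pairs of these points.

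The union $D$ of the sets $F_n$ contains the midpoint of any two of its points. By continuity so does its closure $C$; hence $C$ is convex. It contains every $z_n$.

The sequence $(z_n)$ is bounded. It satisfies \eqref{eq:star} for $y\in D$ by construction, and therefore for $y\in C$ by the triangle inequality. Finally, it satisfies \eqref{eq:star} for every $y\in X$, because $d(z_n,y)\ge d(z_n,P_Cy)$ by \eqref{eq:proj}. So $z_n\wto x$ by Lemma~\ref{lem:lim}.
\end{proof}

The rest is formal and follows \cite{LP}.

\begin{cor}\label{cor}
A set is $\TD$-closed if and only if it contains the limit of each weakly convergent net in it. If $x_\alpha\wto x$, then $x_\alpha\to x$ in $\TD$.
\end{cor}

\begin{proof}
The first claim is immediate from Proposition~\ref{prop:key}. If $(x_\alpha)$ does not converge to $x$ in $\TD$, then a subnet lies in a $\TD$-closed set not containing $x$. By the first claim, this excludes $x_\alpha\wto x$.
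\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Assume (i) and let $B$ be a closed ball. Since weak limits are unique, $\T$ is Hausdorff on $B$. By (i) and Lemma~\ref{lem:basic}(a), a set $A\subset B$ is closed in $(B,\T)$ exactly when it contains the limit of each weakly convergent net in $A$. By Corollary~\ref{cor}, this means that $A$ is $\TD$-closed. As $B$ itself is $\TD$-closed, the two topologies agree on $B$.

Assume (ii). Given a bounded net $(x_\alpha)$ and a point $x$, choose a closed ball $B$ containing both. Inside $B$ we may replace $\T$ by $\TD$. If $x_\alpha\wto x$, then $x_\alpha\to x$ in $\TD$ by Corollary~\ref{cor}.

Conversely, suppose that $x_\alpha\to x$ in $\TD$, but not weakly. By Lemma~\ref{lem:lim}, a subnet satisfies $d(x_\alpha,x)>d(x_\alpha,y)+\varepsilon$ for some fixed $y$ and $\varepsilon>0$. By Lemma~\ref{lem:basic}, a further subnet converges weakly to a point $z\in B$, and $z\ne x$ by Lemma~\ref{lem:lim}. By Corollary~\ref{cor}, this subnet has the two $\TD$-limits $x$ and $z$. This is impossible, since $B$ is Hausdorff.
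\end{proof}

\begin{rem}
Problem 1.9 of \cite{LP} asks whether $\TD$ is Hausdorff on $X$ as soon as it is Hausdorff on bounded sets. The answer is yes, by the standard argument for increasing unions of compact Hausdorff spaces \cite{FT}.

Indeed, given $x\neq y$, exhaust $X$ by concentric closed balls $B_1\subset B_2\subset\cdots$ with $x,y\in B_1$. With respect to $\TD$, these balls are closed and compact, by Lemma~\ref{lem:basic} and Corollary~\ref{cor}. Being Hausdorff, they are normal. Applying Tietze's theorem successively, we obtain $f\colon X\to[0,1]$ with $f(x)=0$ and $f(y)=1$ which is $\TD$-continuous on each $B_n$. Since weakly convergent sequences are bounded, a set is $\TD$-closed whenever its intersection with each $B_n$ is. So $f$ is $\TD$-continuous on $X$, and $x$ and $y$ have disjoint neighborhoods.

Consequently, a topology as in Theorem~\ref{thm:net} exists if and only if $\TD$ is Hausdorff.
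\end{rem}

\end{document}
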